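\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\Fc{\mathcal F}
\def\PH{\mathcal P_H}
\def\Ec{\mathcal E}
\def\Jc{\mathcal J}
\def\Cc{\mathcal C}
\def\tU{\widetilde U}
\def\ua{\underline a}
\def\oa{\overline a}

\title{Robust Utility Maximization with General Utilities:\\ Convexification and the Limits of the 2BSDE Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study utility maximization with a liability in the non-dominated uncertain volatility model. For the exponential utility, second order BSDEs provide the value, a min-max identity, and a strategy which is optimal at every date. We determine what becomes of these three statements for a general utility. For Borel data and any utility on the real line with risk aversion bounded above and away from zero, the value is the conjugate of a dual field which must be convexified at every instant. Using medial limits to aggregate stochastic integrals, we build from this field explicit strategies which are optimal at all dates up to an arbitrarily small amount of cash. The other two statements fail for every non-exponential utility that we consider, power and logarithmic utilities included. The min-max identity fails for Lipschitz data. For a suitable bounded drift and liability, no strategy is optimal at all dates, although the set of models is time-consistent and the problem is strictly concave.
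\end{abstract}

\section{Introduction}

In the problem of optimal investment, an agent with utility $U$, capital $x$ and liability $\xi$ chooses a strategy $\pi$ to maximize $\E^\P[U(X_T^\pi-\xi)]$. Merton \cite{mer} solved the first cases by dynamic programming, and convex duality later gave a theory for general utilities \cite{ks,ksch}. Backward stochastic differential equations (BSDEs) offer a more explicit description. Rouge and El Karoui \cite{ekr} and Hu, Imkeller and M\"uller \cite{him} used them, through the martingale optimality principle, for exponential, power and logarithmic utilities. Horst et al.\ \cite{hh} passed to general utilities with forward-backward systems. Under a single model, a strategy which is optimal at time $0$ remains optimal at every later date.

When the model is uncertain, the agent maximizes the worst expected utility over a set of measures. Duality extends to dominated sets \cite{sw}, and stability under pasting is the usual condition for the preferences to be dynamically consistent \cite{es}. Uncertain volatility leads to non-dominated sets. Talay and Zheng \cite{tz} and Tevzadze et al.\ \cite{tev} treated Markovian models as differential games. Matoussi, Possama\"i and Zhou \cite{mpz} used the second order BSDEs (2BSDEs) of Soner, Touzi and Zhang \cite{stz}, on a class $\PH$ of mutually non-equivalent models. They obtained
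\begin{itemize}
\item[(a)] a backward equation for the value;
\item[(b)] a min-max identity: the robust value is the infimum over $\PH$ of the classical values;
\item[(c)] a strategy satisfying the martingale optimality principle, hence optimal at every date under every model.
\end{itemize}
They allow a liability for the exponential utility, and take $\xi=0$ for power and logarithmic utilities. In each case wealth factors out of the problem.

What is known for general utilities in continuous time is of a static nature. Denis and Kervarec \cite{dk} proved duality for bounded utilities. Bartl, Kupper and Neufeld \cite{bkn} removed boundedness, and Criens and Niemann \cite{cn} allowed path-dependent uncertainty sets. These works use convex, weakly compact sets of measures and have no liability. The last two obtain generalized optimizers at time $0$ as medial limits of maximizing sequences. In discrete time, Nutz \cite{n16} constructs an optimal strategy by backward induction. It is therefore natural to expect that (a), (b) and (c) extend to all concave utilities in continuous time, and that only the right equation is missing.

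We show that (a) extends, with a different equation, and that (b) and (c) do not.

\begin{enumerate}
\item Theorem \ref{thA} gives the value process for Borel data and general utilities on $\R$. It is the conjugate of a dual field, obtained by alternating a worst-case conditional expectation with a convex envelope in the dual variable. The field yields an explicit strategy which is optimal at all dates, under all models, up to $\varepsilon$ units of cash.
\item Theorem \ref{thB} shows that the envelope cannot be omitted. For every non-exponential utility, (b) fails for some Lipschitz drift and liability.
\item Theorem \ref{thC} shows that $\varepsilon$ cannot be taken equal to $0$. For every non-exponential utility, there are a bounded drift and a bounded liability for which no strategy is optimal at all dates.
\end{enumerate}
Each of (b) and (c) thus characterizes the exponential utility. The third result rules out any general verification theorem producing a dynamically optimal strategy, whether based on 2BSDEs, forward-backward systems or stochastic PDEs.

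The reason for the envelope is that nature may adjust the volatility to the agent's wealth. Envelopes play a similar part in games with incomplete information \cite{am,car}. In Theorem \ref{thC}, optimality at all dates forces the wealth to solve an equation with no adapted solution. That equation is in the spirit of Barlow's example \cite{bar}, and we refute it by comparing two copies driven by slightly different noises, a device we take from Tsirelson \cite{tsi}.

We point out the limits of these results. Strategies are unconstrained. The construction in Theorem \ref{thA}(ii) uses medial limits, only to write stochastic integrals as single processes; Theorems \ref{thB} and \ref{thC} need no such axiom. The data in Theorem \ref{thC} are Borel, and we do not know whether they can be taken continuous. We do not address exact optimality at time $0$ alone.

Section \ref{s2} fixes the framework and Section \ref{s3} states the problem. Sections \ref{s4}, \ref{s5} and \ref{s6} prove the three theorems, and Section \ref{s7} applies them to the usual utilities.

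\section{Preliminaries}\label{s2}

\subsection{Probability spaces}

Let $B$ be the canonical process on $\Omega=\{\omega\in C([0,T];\R^d):\omega_0=0\}$, with raw filtration $(\Fc_t)$. We write $\langle B\rangle$ for its pathwise quadratic variation and $\widehat a$ for the density of $\langle B\rangle$. Fix matrices $\ua,\oa$ such that $\ua$ and $\oa-\ua$ are positive definite. As in \cite{mpz}, $\PH$ is the set of laws of $\int_0^\cdot\alpha_s^{1/2}dW_s$, where $W$ is a Brownian motion and $\alpha$ is progressively measurable in the filtration of $W$, with $\ua\le\alpha\le\oa$. Under each $\P\in\PH$ the augmented filtration is Brownian. The zero-one law holds, and every local martingale is a stochastic integral of $B$ \cite{stz}. We write $\E_t^\P$ for the conditional expectation given $\Fc_t$, and set
$$\PH(t^+,\P):=\{\P'\in\PH:\ \P'=\P\text{ on }\Fc_{t+}\}.$$

Let $\mathbb G$ be the intersection, over all finite mixtures of elements of $\PH$, of the usual augmentations of $(\Fc_t)$. Covariations of semimartingales, and solutions of Lipschitz equations driven by $B$, can be defined pathwise \cite{kar}. If medial limits exist, which is the case under the continuum hypothesis, then the integrals under the various $\P$ of a $\mathbb G$-predictable integrand are versions of one $\mathbb G$-adapted process \cite{n12}.

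\subsection{Utility functions}

\begin{Assumption}\label{assU}
The function $U$ is $C^2$ on $(x_*,\infty)$ with $U'>0>U''$, and equals $-\infty$ elsewhere. For some constants $0<\underline r\le\overline r$, its risk tolerance $r:=-U'/U''$ satisfies one of
\begin{itemize}
\item[{\rm(R)}] $x_*=-\infty$ and $\underline r\le r(x)\le\overline r$;
\item[{\rm(R$_+$)}] $x_*=0$ and $\underline r\,x\le r(x)\le\overline r\,x$.
\end{itemize}
\end{Assumption}

This assumption is in force throughout. We call $U$ \emph{exponential} if $r$ is constant. Let $\tU(y):=\sup_x\{U(x)-xy\}$ for $y>0$, and $I:=-\tU'=(U')^{-1}$. Then $y\tU''(y)=r(I(y))$, and $\tU$ and its first two derivatives are bounded by a polynomial in $y$ and $1/y$. In case (R), $U$ is bounded above and $-U(x)$ grows at least exponentially as $x\to-\infty$.

For $\lambda\ge0$, let $\Lambda$ be lognormal with mean $1$ and $\mathrm{Var}(\log\Lambda)=\lambda$. Set
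$$\tU_\lambda(y):=\E[\tU(y\Lambda)],\qquad u_\lambda(x):=\inf_{y>0}\{\tU_\lambda(y)+xy\},\qquad r_\lambda(y):=y\tU_\lambda''(y).$$
Thus $u_\lambda$ is the value of Merton's problem when the integrated squared Sharpe ratio is $\lambda$. These functions are smooth for $\lambda>0$, and
\begin{equation}\label{heat}
\partial_\lambda\tU_\lambda(y)=\tfrac12yr_\lambda(y),\qquad r_\lambda(y)=\E[\Lambda\,r(I(y\Lambda))],\qquad-\tU_\lambda'(y)=\E[\Lambda\,I(y\Lambda)].
\end{equation}
Since $r_\lambda(y)$ is the risk tolerance of $u_\lambda$ at $-\tU_\lambda'(y)$, it follows that $u_\lambda$ satisfies Assumption \ref{assU} with the same constants. Moreover $r_\lambda\to r\circ I$ as $\lambda\to0$. Hence, if $U$ is not exponential,
\begin{equation}\label{nonexp}
\partial_yr_{\lambda_0}(y_0)\ne0\quad\text{for some }\lambda_0>0,\ y_0>0.
\end{equation}

\section{Robust utility maximization}\label{s3}

The drift $b$ is a bounded progressively measurable process and the liability $\xi$ is a bounded Borel function. A strategy is a $\mathbb G$-progressively measurable process $\pi$ with $\int_0^T|\pi_t|^2dt<\infty$ a.s.\ under each $\P\in\PH$. Under $\P$, the wealth and the state price density are
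$$X_t^\pi=x+\int_0^t\pi_s\cdot(dB_s+b_sds),\qquad dZ_t=-Z_t\,\widehat a_t^{-1}b_t\cdot dB_t,\quad Z_0=1.$$
The process $Z$ has moments of all positive and negative orders, uniformly in $\P$. We call $\pi$ \emph{admissible} if $ZX^\pi$ is a supermartingale under each $\P\in\PH$. This includes the BMO strategies of \cite{mpz}. For admissible $\pi$ and $\Fc_t$-measurable $y>0$, Fenchel's inequality gives
\begin{equation}\label{fen}
\E_t^\P[U(X_T^\pi-\xi)]\le\E_t^\P\big[\tU(yZ_T/Z_t)-y\xi Z_T/Z_t\big]+yX_t^\pi.
\end{equation}

The robust value, and the utility which $\pi$ guarantees from time $t$, are
$$V(x):=\sup_\pi\inf_{\P\in\PH}\E^\P[U(X_T^\pi-\xi)],\qquad J_t(\pi):=\underset{\P'\in\PH(t^+,\P)}{\mathrm{ess\,inf}^{\,\P}}\ \E_t^{\P'}[U(X_T^\pi-\xi)].$$
Let $V^\P(x)$ be the value of the problem in which $\P$ is known, admissibility being required under $\P$ only. Each such market is complete. So for $x-\|\xi\|_\infty>x_*$ we have \cite{ks}
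\begin{equation}\label{class}
V^\P(x)=\inf_{\eta>0}\big\{\E^\P[\tU(\eta Z_T)-\eta Z_T\xi]+\eta x\big\}.
\end{equation}

\begin{Definition}
The \emph{min-max property} holds if $V(x)=\inf_{\P\in\PH}V^\P(x)$. An admissible $\pi$ is \emph{dynamically optimal} if $J_t(\pi)\ge J_t(\pi')$, $\P$-a.s., for all $t$, all $\P\in\PH$, and all admissible $\pi'$ which agree with $\pi$ on $[0,t]$.
\end{Definition}

The martingale optimality principle of \cite[Section 3]{mpz} asks for processes $R^\pi$, determined at time $t$ by the strategy up to $t$, such that $R_t^\pi\ge J_t(\pi)$ with equality for some $\pi^*$. Such a $\pi^*$ is dynamically optimal.

We need two standard facts. The first is dynamic programming. Let $U$ be of type (R) and $t<s$. Let $g(\omega,y)$ be lower semianalytic, depend on $\omega$ up to time $s$, and satisfy $|g-\tU|\le Cy$. Define
$$\Ec_{t,s}g(\omega,y):=\inf_\P\E^\P\big[g(\omega\otimes_tB,\,yZ_s^{t,\omega})\big].$$
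Here $\P$ ranges over the analogue of $\PH$ on $[t,T]$, $\otimes_t$ denotes concatenation, and $Z^{t,\omega}$ is the state price density started from $1$ at $(t,\omega)$.

\begin{Lemma}\label{dpp}
The function $\Ec_{t,s}g$ is lower semianalytic. For $\P\in\PH$ and $\Fc_t$-measurable $y>0$,
$$\E_t^\P[g(B,yZ_s/Z_t)]\ge\Ec_{t,s}g(B,y),\quad\P\text{-a.s.}$$
For each $\delta>0$, there is $\P'\in\PH$, equal to $\P$ on $\Fc_t$, under which the reverse inequality holds up to $\delta$.
\end{Lemma}

Indeed, $\PH$ is analytic and stable under conditioning and concatenation \cite{nn13}. The density $Z^{t,\omega}$ has a version which is jointly Borel in $\P$, $\omega$ and the path, because limits in probability can be taken measurably in the measure \cite{nn14}. The lemma then follows by the measurable selection argument of \cite[Theorem 2.3]{nvh}; see also \cite{ptz}.

The second fact is that $\oa$ is the worst case in Merton's problem.

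\begin{Lemma}\label{merton}
Let $d=1$ and $T=3$. Suppose that $b=(\oa\lambda)^{1/2}$ on $(2,3]$, where $\lambda\ge0$ is bounded and $\Fc_2$-measurable.

{\rm(i)} For $\P\in\PH$ and $\Fc_2$-measurable $y>0$, we have $\E_2^\P[\tU(yZ_3/Z_2)]\ge\tU_\lambda(y)$. Equality holds if $\widehat a=\oa$ on $(2,3]$.

{\rm(ii)} Suppose that $\lambda>0$, and that $z$ is $\Fc_2$-measurable with values in a compact subset of $(x_*,\infty)$. There is a strategy $\pi$ on $(2,3]$, with moments of all orders, such that for all $\P\in\PH$
$$\E_2^\P\Big[U\Big(z+\int_2^3\pi_t(dB_t+b_tdt)\Big)\Big]\ge u_\lambda(z).$$
\end{Lemma}

\begin{proof}
(i) By \eqref{heat}, the drift of $\tU_{\lambda(3-t)}(yZ_t/Z_2)$ is a positive multiple of $b^2/\widehat a_t-\lambda\ge0$.

(ii) Let $u(t,x):=u_{\lambda(3-t)}(x)$, and use the feedback $\pi=-(b/\oa)u_x/u_{xx}$. It is locally Lipschitz for $t<3$, so the wealth is defined pathwise. It is bounded by $C$ in case (R), and by $Cx$ in case (R$_+$). By \eqref{heat}, $u_t+\pi bu_x+\frac12a\pi^2u_{xx}$ vanishes for $a=\oa$, and so it is nonnegative for $a\le\oa$. Thus $u$ is a local submartingale along the wealth. It is a true one, since $U(x)\le u(t,x)\le C+x$ and the wealth has exponential moments in case (R), and all positive and negative moments in case (R$_+$).
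\end{proof}

\section{Robust general utility}\label{s4}

\subsection{Characterization of the value function and nearly optimal strategies}

Let $U$ be of type (R), and let ${\rm conv}$ denote the convex envelope in $y>0$. On the grid $t_k=k2^{-n}T$, define
\begin{equation}\label{scheme}
v^n(T,\omega,y):=\tU(y)-y\xi(\omega),\qquad v^n(t_k):={\rm conv}\,\Ec_{t_k,t_{k+1}}v^n(t_{k+1}).
\end{equation}
The envelope is an infimum over two-point combinations, so it preserves lower semianalyticity. We shall see that $v^n$ decreases to a limit $v$ at every dyadic time. Set
$$v_t^+(y):=\limsup_{s\downarrow t,\ s\text{ dyadic}}v(s,B,y)\quad(t<T),\qquad v_T^+:=v(T),\qquad w_t^+(x):=\inf_{y>0}\{v_t^+(y)+xy\}.$$

\begin{Theorem}\label{thA}
Let $U$ be of type {\rm(R)}, and let $b$ and $\xi$ be bounded and Borel.

{\rm(i)} For every admissible $\pi$, every $t$ and every $\P\in\PH$, we have $J_t(\pi)\le w_t^+(X_t^\pi)$, $\P$-a.s.

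{\rm(ii)} Assume that medial limits exist. For all $x\in\R$ and $\varepsilon>0$, there is an admissible $\pi^\varepsilon$ such that, for every $t$ and every $\P\in\PH$,
$$J_t(\pi^\varepsilon)\ge w_t^+\big(X_t^{\pi^\varepsilon}-\varepsilon\big),\quad\P\text{-a.s.}$$
Moreover $V(x)=\inf_{y>0}\{v(0,y)+xy\}$.
\end{Theorem}

\begin{proof}
We first study the dual field and prove the upper bound. We then replace $w^+$ by a polygon, and show that it is enough to hedge one of its vertices at a time.

\medskip\noindent\textbf{Step 1: the dual field.} Since $0\le y\tU''(y)\le\overline r$, It\^o's formula gives
$$\tU(y)\le\E_t^\P[\tU(yZ_s/Z_t)]\le\tU(y)+C(s-t)y.$$
By backward induction there is a constant $L$, independent of $n$, such that
\begin{equation}\label{growth}
|v^n(t,\omega,y)-\tU(y)|\le Ly.
\end{equation}
By convexity, the $v^n$ are locally Lipschitz in $y$, uniformly in $(n,t,\omega)$. The same holds for $\Ec_{t_k,t_{k+1}}v^n(t_{k+1})$, which is an infimum of convex functions obeying such a bound.

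Lemma \ref{dpp} gives $\Ec_{t,s}\Ec_{s,s'}\le\Ec_{t,s'}$. So if $v^{n+1}\le v^n$ at $t_{k+1}$, then $v^{n+1}(t_k)$ is a convex minorant of $\Ec_{t_k,t_{k+1}}v^n(t_{k+1})$, and $v^{n+1}\le v^n$ at $t_k$. Hence $v^n$ decreases to a function $v$, convex in $y$ and satisfying \eqref{growth}.

By Lemma \ref{dpp} and dominated convergence, $v(t,B,\eta Z_t)$ is a submartingale along the dyadic times, for each $\eta>0$ and $\P\in\PH$. By the Lipschitz bound and the continuity of $Z$, its right limits are $v_t^+(\eta Z_t)$. Thus
\begin{equation}\label{sub}
v_t^+(\eta Z_t),\ 0\le t\le T,\quad\text{is a c\`adl\`ag submartingale under each }\P\in\PH.
\end{equation}

\medskip\noindent\textbf{Step 2: the upper bound.} Let $w^n(t,x):=\inf_y\{v^n(t,B,y)+xy\}$, and define $w$ from $v$ in the same way. These functions are bounded above by $\sup U$, and $w^n(T,x)=U(x-\xi)$. The infimum of $g(y)+xy$ does not change when $g$ is replaced by ${\rm conv}\,g$. Therefore
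$$w^n(t_k,x)=\inf_{y>0}\big\{\Ec_{t_k,t_{k+1}}v^n(t_{k+1})(B,y)+xy\big\}.$$

Fix an admissible $\pi$, with wealth $X$, a measure $\P$, and a point $s>t$ of the grid. We construct $\P'$, equal to $\P$ on $\Fc_s$, one interval at a time. At $t_k\ge s$, choose an $\Fc_{t_k}$-measurable rational $y$ which is $\delta$-optimal in the last display for $x=X_{t_k}$. Then continue the measure as in the last part of Lemma \ref{dpp}. Writing $y':=yZ_{t_{k+1}}/Z_{t_k}$, admissibility gives
$$\E_{t_k}^{\P'}[w^n(t_{k+1},X_{t_{k+1}})]\le\E_{t_k}^{\P'}\big[v^n(t_{k+1},B,y')+y'X_{t_{k+1}}\big]\le w^n(t_k,X_{t_k})+2\delta.$$
We iterate and let $\delta\to0$, which gives $J_t(\pi)\le\E_t^\P[w^n(s,X_s)]$. Now let $n\to\infty$ and then $s\downarrow t$. Since $\limsup_{s\downarrow t}w(s,X_s)\le w_t^+(X_t)$, the reverse Fatou lemma proves (i). The same construction started at $s=0$ gives $V(x)\le w(0,x)$.

\medskip\noindent\textbf{Step 3: a polygon.} Choose $\delta,h>0$ with $\delta+\frac12\overline r(e^h-1)^2\le\varepsilon$. Let $p(y):=y^2/(1+y)$, which is strictly convex and satisfies $0\le p(y)\le y$. For $j\in\mathbb Z$, set
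$$\eta_j:=e^{jh},\qquad\ell_t^j:=v_t^+(\eta_jZ_t)+\delta p(\eta_jZ_t),\qquad\mu_t^j:=\frac{\ell_t^j-\ell_t^{j+1}}{\eta_{j+1}-\eta_j}.$$
Here $Z$ is aggregated by \cite{n12}. By \eqref{sub}, each $\ell^j$ is under each $\P$ the sum of a continuous local martingale and a nondecreasing process. Let $\gamma^j$ be the predictable process defined by the pathwise identity $d\langle B,\mu^j\rangle=\widehat a\gamma^jdt$. Then $\mu^j-\int\gamma^j\cdot dB$ has finite variation under each $\P$.

By convexity of $v^+$ and strict convexity of $p$, the gap $\mu^{j-1}-\mu^j$ is bounded below by a positive continuous process. By \eqref{growth}, $\mu_t^j\to\mp\infty$ as $j\to\pm\infty$, uniformly in $t$ on almost every path.

For a process $M$, set $F^j:=\ell^j+\eta_jM$ and $N:=\min_jF^j$. We have
\begin{equation}\label{faces}
F^j-F^{j+1}=(\eta_{j+1}-\eta_j)(\mu^j-M),\qquad N=F^j\wedge F^{j+1}\ \text{ on }\{\mu^{j+1}<M<\mu^{j-1}\}.
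\end{equation}
Write $M=Z(X-\varepsilon)$. We claim that
\begin{equation}\label{sand}
w_t^+(X_t-\varepsilon)\le N_t\le U(X_t+L),\qquad N_T\le U(X_T-\xi).
\end{equation}
The first inequality is clear. For the others, let $z\in\R$ and $y^*:=U'(z)$, and choose $j$ such that $y:=\eta_jZ_t$ lies in $[y^*,e^hy^*]$. Taylor's formula gives
$$\tU(y)+yz\le U(z)+\tfrac12\overline r(e^h-1)^2y,\qquad\text{so that}\qquad\tU(y)+\delta p(y)+y(z-\varepsilon)\le U(z).$$
Take $z=X_t+L$ and use \eqref{growth}, or take $t=T$ and $z=X_T-\xi$.

\medskip\noindent\textbf{Step 4: the strategy.} Set $\tau_0:=0$ and $M_0:=x-\varepsilon$. Given $\tau_k<T$, let $j_k$ be the smallest index $j$ minimizing $|M_{\tau_k}-\mu_{\tau_k}^j|$. Continue with
$$dM_t=\gamma_t^{j_k}\cdot dB_t\quad\text{until}\quad\tau_{k+1}:=\inf\big\{t>\tau_k:\ M_t\notin(\mu_t^{j_k+1},\mu_t^{j_k-1})\big\}\wedge T.$$
These integrals are aggregated by \cite{n12}, and $\tau_{k+1}>\tau_k$ by right-continuity.

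Fix $\P\in\PH$. On $[\tau_k,\tau_{k+1})$, the process $\mu^{j_k}-M$ has finite variation. By \eqref{faces}, $F^{j_k}$ and $F^{j_k+1}$ then have the same local martingale part. Each of them is this local martingale plus a nondecreasing process, and so is their minimum $N$. At $\tau_{k+1}$, the process $N$ cannot jump down, because no $F^j$ does. Thus $N$, stopped at any $\tau_k$, is a local submartingale. It is bounded above by $\sup U$, and $N_0\ge U(x-\varepsilon-L)$. Hence it is a submartingale.

We check that $\tau_k=T$ for large $k$, a.s. Suppose instead that $\tau_k$ increases strictly to $\tau$. By the maximal inequality, $N$ is a.s.\ bounded below on $[0,\tau)$. By \eqref{sand}, so is $M$. A continuous local martingale which is bounded below on $[0,\tau)$ has a finite limit at $\tau$. So only finitely many indices $j_k$ occur, and each $M-\mu^j$ has a left limit at $\tau$. But between $\tau_k$ and $\tau_{k+1}$, one of the processes $M-\mu^{j_k\pm1}$ moves by at least half of a gap between consecutive vertices. These gaps are bounded below, a contradiction.

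\medskip\noindent\textbf{Step 5: verification.} By It\^o's formula, $X:=\varepsilon+M/Z$ is the wealth, from the capital $x$, of the strategy
\begin{equation}\label{pi}
\pi_t^\varepsilon:=(X_t-\varepsilon)\,\widehat a_t^{-1}b_t+Z_t^{-1}\gamma_t^{j_k},\qquad\tau_k<t\le\tau_{k+1}.
\end{equation}
By Step 4 and \eqref{sand}, $\E^\P[U(X_\tau+L)]\ge U(x-\varepsilon-L)$ for all stopping times $\tau$. So the variables $X_\tau^-$ have a bounded exponential moment, and $ZX^-$ is of class (D). The local martingale $ZX$ is therefore a supermartingale, and $\pi^\varepsilon$ is admissible. For every $\P'\in\PH$,
$$\E_t^{\P'}[U(X_T-\xi)]\ge\E_t^{\P'}[N_T]\ge N_t\ge w_t^+(X_t-\varepsilon).$$
This proves the inequality in (ii). Finally, $v_0^+\ge v(0,\cdot)$ a.s., by Step 1 and the zero-one law. Hence $V(x)\ge w(0,x-\varepsilon)$. The function $w(0,\cdot)$ is finite and concave, so we may let $\varepsilon\to0$.
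\end{proof}

\begin{Remark}
The first term of \eqref{pi} is a Merton-type position. The second hedges the current vertex of the polygon, and is replaced when the wealth reaches a neighbouring vertex. The proof uses neither continuity of the data, nor compactness or convexity of the set of models, nor any regularity of $v$ in $y$ beyond convexity.
\end{Remark}

\subsection{The exponential case}

The following is the unconstrained case of the results of \cite{mpz}, which extend to Borel data by \cite{ptz}. We recall the argument in our notation.

\begin{Proposition}\label{prop}
If $U(x)=-e^{-\beta x}$, then for all bounded Borel $b$ and $\xi$ the min-max property holds and a dynamically optimal strategy exists.
\end{Proposition}

\begin{proof}
If $\Lambda>0$ has mean $1$, then $\E[\tU(y\Lambda)]=\tU(y)+\beta^{-1}y\E[\Lambda\log\Lambda]$. So every function in \eqref{scheme} has the form $\tU(y)-yY$, with $Y$ independent of $y$, and the envelope has no effect. Lemma \ref{dpp} and \eqref{class} then give $w(0,x)=\inf_\P V^\P(x)$. Moreover $w_t^+(x)=U(x-Y_t)$ for a bounded process $Y$.

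By \eqref{sub}, $Y-\beta^{-1}\log Z$ is a supermartingale under $Z_T\cdot\P$. It therefore equals $Y_0+\int\pi^*\cdot(dB+b\,dt)-K$, where $K$ is nondecreasing and $\pi^*$ is determined by the pathwise covariation of $Y$ with $B$. The wealth of $\pi^*$ is at least $-C-\beta^{-1}\log Z$, so $\pi^*$ is admissible. Furthermore
$$w_t^+(X_t^{\pi^*})=U(x-Y_0)Z_te^{-\beta K_t}$$
is a submartingale under each $\P$. Thus equality holds in Theorem \ref{thA}(i) for $\pi^*$, and $V(x)=w(0,x)$.
\end{proof}

\section{Failure of the min-max property}\label{s5}

From now on $d=1$, and we normalize time so that $T=3$. In both counterexamples the drift vanishes on $(1,2]$, and nature uses this interval to send a signal through the volatility. The signal determines the liability, and the drift on $(2,3]$.

\begin{Theorem}\label{thB}
Let $U$ be of type {\rm(R)} or {\rm(R$_+$)}, and not exponential. There are a capital $x$, a bounded drift $b$ and a bounded liability $\xi$, both Lipschitz in $\omega$ for the uniform norm, such that
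$$V(x)<\inf_{\P\in\PH}V^\P(x).$$
\end{Theorem}

\begin{proof}
\textbf{Step 1: the data.} Let $\psi_\lambda(y):=(\tU_\lambda(y)-\tU(y))/y$. Since $\partial_\lambda\psi_\lambda=r_\lambda/2$, \eqref{nonexp} provides $\lambda>0$ with $\psi_\lambda'(y_0)\ne0$. Put $c:=\psi_\lambda(y_0)>0$, fix $x>c$, and set
$$g_0(y):=\tU(y),\qquad g_1(y):=\tU_\lambda(y)-cy,\qquad g:=g_0\wedge g_1.$$
The functions $g_0$ and $g_1$ cross transversally at $y_0$, so $g$ has a concave corner there. Choose $y_1<y_0<y_2$ such that the chord of $g$ over $[y_1,y_2]$ lies strictly below $g$ at $y_0$. Let $\widetilde g$ be the minimum of $g$ and this chord on $[y_1,y_2]$, and equal to $g$ elsewhere.

Let $\delta>0$. Choose a Lipschitz function $\sigma$ of finitely many increments of $B$ on $[1,2]$, with values in $[0,1]$, such that
\begin{itemize}
\item $\sigma=0$ with probability at least $1-\delta$ if $\widehat a=\ua$ on $(1,2]$;
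\item $\sigma=1$ with probability at least $1-\delta$ if $\widehat a=\oa$ on $(1,2]$.
\end{itemize}
By the law of large numbers, a function of a sum of truncated squared increments will do. Define
$$b:=\mathbf 1_{[0,1]}+(\oa\lambda)^{1/2}(2\sigma\wedge1)\mathbf 1_{(2,3]},\qquad\xi:=c(2\sigma-1)^+.$$
The signal $\sigma$ corresponds to the dual function $g_\sigma(y):=\tU_{\lambda(2\sigma\wedge1)^2}(y)-c(2\sigma-1)^+y$. We have $g_\sigma\ge g_0$ for $\sigma\le1/2$, and $g_\sigma\ge g_1$ for $\sigma\ge1/2$. Hence
\begin{equation}\label{gs}
0\le g_\sigma(y)-g(y)\le\tU_\lambda(y)-\tU(y)+cy.
\end{equation}

\medskip\noindent\textbf{Step 2: the classical values.} Fix $\P\in\PH$. By \eqref{class}, Lemma \ref{merton}(i) and \eqref{gs},
$$V^\P(x)\ge\inf_{\eta>0}\Phi(\eta),\qquad\Phi(\eta):=\E^\P[g(\eta Z_1)]+\eta x.$$
Jensen's inequality gives $\Phi(\eta)\ge\tU(\eta)+(x-c)\eta$. This bound tends to $\sup U$ as $\eta\to0$, and to $+\infty$ as $\eta\to\infty$. On the other hand $\inf\Phi\le u_{1/\ua}(x)<\sup U$. So $\Phi$ attains its minimum at a point $\eta$ of a compact set $\mathcal K\subset(0,\infty)$ which depends on neither $\P$ nor $\delta$.

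We claim that, for some $c_0>0$ independent of $\P$, of $\delta$ and of $\eta\in\mathcal K$,
\begin{equation}\label{gap}
\E^\P[(g-\widetilde g)(\eta Z_1)]\ge c_0.
\end{equation}
On $[0,1]$, $\log Z$ has bounded drift and a variance rate in $[1/\oa,1/\ua]$. After a change of measure with uniformly bounded Girsanov kernel, $\log Z_t-t\log(y_0/\eta)$ is a martingale with quadratic variation at most $1/\ua$. By time change, it stays in any given neighbourhood of $0$ with probability bounded below. The Cauchy--Schwarz inequality transfers this bound to $\P$. Since $g-\widetilde g$ is nonnegative, and positive near $y_0$, \eqref{gap} follows.

\medskip\noindent\textbf{Step 3: the robust value.} Let $\pi$ be admissible, with wealth $X$, and put $y':=\eta Z_1$. If $\widetilde g(y')=g(y')$, let $y:=y'$. Otherwise, let $y$ be whichever of $y_1,y_2$ minimizes $g(y)+yX_1$. In both cases
$$g(y)+yX_1\le\widetilde g(y')+y'X_1.$$
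Let $\P'\in\PH$ agree with $\P$ on $\Fc_1$. On $(1,2]$, let $\widehat a=\ua$ if $g(y)=g_0(y)$, and $\widehat a=\oa$ otherwise. On $(2,3]$, let $\widehat a=\oa$. By \eqref{fen}, Lemma \ref{merton}(i) and \eqref{gs},
$$\E^{\P'}[U(X_3-\xi)]\le\E^{\P'}[g_\sigma(y)+yX_1]\le\E^\P[\widetilde g(y')+y'X_1]+C\delta\le\Phi(\eta)-c_0+C\delta.$$
The constant $C$ bounds the expectation of the right side of \eqref{gs}, and is independent of $\pi$, $\P$ and $\delta$. Taking $\delta=c_0/(2C)$, we obtain $V(x)\le V^\P(x)-c_0/2$ for all $\P\in\PH$.
\end{proof}

\begin{Remark}
This does not contradict \cite{dk,bkn}, where the set of measures is convex. The measures of $\PH$ describe complete markets, so an agent who knows $\P$ can hedge nature's future choice between $g_0$ and $g_1$. Passing from $\PH$ to a convex set of measures is thus essential for duality, except in the exponential case.
\end{Remark}

\section{Failure of the martingale optimality principle}\label{s6}

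\begin{Theorem}\label{thC}
Let $U$ be of type {\rm(R)} or {\rm(R$_+$)}, and not exponential. For every initial capital $x_0$, there are a bounded Borel drift $b$ and a bounded Borel liability $\xi$ such that $V(x_0)$ is finite and no admissible strategy is dynamically optimal.
\end{Theorem}

\begin{proof}
The proof has five steps. In the first two we choose a random concave function of wealth, and make it the indirect utility. In the next two we show that dynamic optimality determines the wealth under the measure $\P^0$ with constant variance $\oa$. In the last we show that no adapted process behaves in this way.

\medskip\noindent\textbf{Step 1: a random dual function.} The value of $u_\lambda$ at the point where its slope is $y$ equals $H(\lambda,y):=\tU_\lambda(y)-y\tU_\lambda'(y)$. By \eqref{heat}, $\partial_\lambda H=-\frac12y^2\partial_yr_\lambda$, and this is nonzero at the point $(\lambda_0,y_0)$ of \eqref{nonexp}. Let $k_0:=H(\lambda_0,y_0)$. By the implicit function theorem, there are $\varrho\in(0,y_0)$ and smooth functions $\lambda(k,y)>0$ and $z(k,y)$, defined for $|k-k_0|\vee|y-y_0|\le\varrho$, such that
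\begin{equation}\label{jet}
u_\lambda(z)=k,\qquad u_\lambda'(z)=y,\qquad[z-\varrho,z+\varrho]\subset(x_*,\infty).
\end{equation}
Choose $\kappa>0$ such that $u_\lambda''\ge-\kappa/2$ on all these intervals. For $\rho>0$, set
$$\Jc:=[y_0-2\rho,y_0+2\rho],\qquad\mathcal I:=[x_0-2\rho/\kappa,x_0+2\rho/\kappa],\qquad\ell^0(\eta):=k_0-x_0\eta+\frac{(\eta-y_0)^2}{2\kappa}.$$
We take $\rho$ so small that $\Jc$ and $\mathcal I$ have length at most $\varrho$, and $|\ell^0-\eta(\ell^0)'-k_0|\le\varrho/2$ on $\Jc$. Let $\chi$ be smooth with values in $[0,1]$, equal to $1$ on a neighbourhood of $[y_0-\rho,y_0+\rho]$, and supported in the interior of $\Jc$. For $j\ge1$ and a small $\theta>0$, set
$$\delta_j:=(2/3)^j,\qquad n_j(\eta):=\theta\delta_j^2\chi(\eta)\big(\cos(\eta/\delta_j),\sin(\eta/\delta_j)\big)\in\R^2.$$
Note that $\sum_j2^{j-1}\delta_j^2=4$, and that $|n_j'|\le C\theta$ and $|n_j''|\le C\theta$.

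Let $\Cc\subset[0,1]$ be the middle-thirds Cantor set. It has $2^{j-1}$ gaps of generation $j$, each of length $3^{-j}$. On such a gap $(s,e)$, with midpoint $m$, define $R=(R^1,R^2)$ as follows. The process $R^1$ is $3^{j/2}(B_{t\wedge m}-B_s)$, the process $R^2$ is $3^{j/2}(B_{t\vee m}-B_m)$, and each is stopped when it reaches $\pm1$. Both are bounded martingales under every $\P\in\PH$. Under $\P^0$ they are independent of each other and of $\Fc_s$. By scaling, their terminal variance is a constant $q\in(0,1]$, the same for all gaps.

Let $A_t$ be the sum of the numbers $2\theta\delta_j^2$ over all gaps whose right endpoint is at most $t$, where $j$ is the generation of the gap. Then $A_1=8\theta$. For $t\in[0,1]$, $\eta\in\Jc$ and $x\in\R$, define
$$\ell_t(\eta):=\ell^0(\eta)+A_t+\begin{cases}n_j(\eta)\cdot R_t&\text{in a gap of generation }j,\\0&\text{for }t\in\Cc,\end{cases}\qquad f_t(x):=\min_{\eta\in\Jc}\{\ell_t(\eta)+\eta x\}.$$
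So $\ell(\eta)$ is a martingale inside each gap. At the right endpoint the perturbation is erased, and $\ell(\eta)$ jumps up, because $|n_j\cdot R|\le2\theta\delta_j^2$. We fix $\theta$ so small that
\begin{equation}\label{theta}
\frac1{2\kappa}\le\ell_t''\le\frac3{2\kappa},\qquad|\ell_t-\eta\ell_t'-k_0|\le\varrho\quad\text{on }\Jc,\qquad\frac{4\theta^2\kappa^2}{\rho^2}\le\frac18.
\end{equation}
Then $-\ell_t'$ maps $\Jc$ bijectively onto $\mathcal I$, and $f_t''\le-2\kappa/3$ on $\mathcal I$.

For $x\in\mathcal I$, let $\eta(x):=y_0-\kappa(x-x_0)$, which is the minimizer in $f_t(x)$ when $t\in\Cc$. Put $\varphi_j(x):=-n_j'(\eta(x))$. In a gap $(s,e)$ of generation $j$,
\begin{equation}\label{flow}
-\ell_t'(\eta(x))=x+\varphi_j(x)\cdot R_t.
\end{equation}

\medskip\noindent\textbf{Step 2: the drift and the liability.} Nature can freeze $\ell$ by lowering the volatility. Precisely, let
$$\zeta:=\inf\{t:\langle B\rangle_t<\oa t\}\wedge1.$$
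The signal $\widehat\eta\in\Jc$ is the image of $\langle B\rangle_2-\langle B\rangle_1$ under the increasing affine map from $[\ua,\oa]$ onto $\Jc$. On the polar set where this increment is outside $[\ua,\oa]$, let $\widehat\eta:=y_0$. Set
$$\widehat x:=-\ell_\zeta'(\widehat\eta),\quad\widehat k:=f_\zeta(\widehat x),\quad\lambda:=\lambda(\widehat k,\widehat\eta),\quad\xi:=\widehat x-z(\widehat k,\widehat\eta),\quad b:=(\oa\lambda)^{1/2}\mathbf 1_{(2,3]}.$$
By \eqref{theta} these are well defined. They are bounded and Borel, and they are known at time $2$. By \eqref{jet}, the functions $u_\lambda(\cdot-\xi)$ and $f_\zeta$ have the same value and the same slope $\widehat\eta$ at $\widehat x$. The second is more concave on $\mathcal I$. Hence
\begin{equation}\label{real}
u_\lambda(x-\xi)\ge f_\zeta(x)\ \text{ for }x\in\mathcal I,\qquad\tU_\lambda(\widehat\eta)-\widehat\eta\,\xi=\ell_\zeta(\widehat\eta).
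\end{equation}

\medskip\noindent\textbf{Step 3: what the agent can guarantee.} Let $\pi$ be admissible, with wealth $X$, and let $s\in\Cc$. We show that for each $n$ there is an admissible $\pi'$, equal to $\pi$ on $[0,s]$, such that
\begin{equation}\label{low}
J_s(\pi')\ge f_s(X_s)-2\theta\delta_n^2\quad\text{on }\{X_s\in\mathcal I\},\quad\P^0\text{-a.s.}
\end{equation}
Fix an $\Fc_s$-measurable version of $X_s$ under $\P^0$. Where it is not in $\mathcal I$, keep $\pi$. Elsewhere, define a process $X'$ starting from it at time $s$. In each later gap $(s',e')$ of generation $j\le n$, let $X_t'=X_{s'}'+\varphi_j(X_{s'}')\cdot R_t$. Keep $X'$ constant at all other times, and stop it at $\zeta\vee s$. This is the wealth of a bounded, piecewise constant strategy, and it stays in $\mathcal I$ by \eqref{flow}. On $(2,3]$, use Lemma \ref{merton}(ii) with $z=X_2'-\xi$. The resulting strategy $\pi'$ is admissible.

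Define $\ell^{(n)}$, $A^{(n)}$ and $f^{(n)}$ as in Step 1, using only the gaps of generation at most $n$. Let $\P'\in\PH(s^+,\P^0)$, so that $\zeta\ge s$ a.s. Inside such a gap and before $\zeta$, \eqref{flow} gives $f_t^{(n)}(X_t')=\ell_t^{(n)}(\eta)+\eta X_t'$ with the fixed value $\eta=\eta(X_{s'}')$. This is a bounded martingale. The process $f^{(n)}(X')$ jumps up at the right endpoints of these gaps and is constant elsewhere. So, stopped at $\zeta$, it is a $\P'$-submartingale. Since $A-A^{(n)}$ is nondecreasing,
$$f_\zeta\ge f_\zeta^{(n)}+A_s-A_s^{(n)}-2\theta\delta_n^2,\qquad f_s=f_s^{(n)}+A_s-A_s^{(n)}.$$
Together with Lemma \ref{merton}(ii) and \eqref{real}, this proves \eqref{low}. Applied at $s=0$ under any $\P'\in\PH$, the same argument gives $V(x_0)\ge k_0$. Also $V(x_0)<\infty$ by \eqref{fen}.

\medskip\noindent\textbf{Step 4: dynamic optimality determines the wealth.} Suppose that $\pi$ is dynamically optimal, with wealth $X$. Let $(s,e)$ be a gap of generation $j$, and let $t\in(s,e)$. Let $\widetilde\eta$ be the minimizer in $f_t(X_t)$. Consider the measure $\P'\in\PH(s^+,\P^0)$ with variance $\oa$ up to $t$, then $\ua$ on $(t,1]$, then the constant variance on $(1,2]$ which makes $\widehat\eta=\widetilde\eta$, and finally $\oa$ on $(2,3]$. Under $\P'$ we have $\zeta=t$. By \eqref{fen} with $y=\widetilde\eta$, Lemma \ref{merton}(i) and \eqref{real},
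$$\E_t^{\P'}[U(X_3-\xi)]\le\ell_t(\widetilde\eta)+\widetilde\eta X_t=f_t(X_t).$$
Work on the event $\{|X_s-x_0|\le\rho/\kappa\}$, and put $\eta:=\eta(X_s)$. By \eqref{low} and dynamic optimality,
$$f_s(X_s)\le J_s(\pi)\le\E_s^{\P^0}[f_t(X_t)]\le\E_s^{\P^0}[\ell_t(\eta)+\eta X_t]\le\ell_s(\eta)+\eta X_s=f_s(X_s).$$
So all these inequalities are equalities, and $\eta$ is a.s.\ a minimizer in $f_t(X_t)$. It is interior to $\Jc$, hence $X_t=-\ell_t'(\eta)$. By \eqref{flow} and continuity, $\P^0$-a.s.\ and for every gap,
\begin{equation}\label{forced}
X_t=X_s+\varphi_j(X_s)\cdot R_t\quad\text{for }s\le t\le e,\qquad\text{if }|X_s-x_0|\le\rho/\kappa.
\end{equation}
For $x$ and $x'$ in this range the cutoff plays no role, and
\begin{equation}\label{phi}
|\varphi_j(x)|=\theta\delta_j,\qquad|\varphi_j(x)-\varphi_j(x')|=2\theta\delta_j\Big|\sin\frac{\kappa(x-x')}{2\delta_j}\Big|.
\end{equation}

\medskip\noindent\textbf{Step 5: no adapted process satisfies \eqref{forced}.} Under $\P^0$ and on $[0,1]$, $X$ is a stochastic integral of the Brownian motion $B$, adapted to its augmented filtration. Let
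$$\tau:=\inf\{t\in\Cc:|X_t-x_0|\ge\rho/\kappa\}\wedge1.$$
A gap which starts before $\tau$ ends no later than $\tau$, and obeys \eqref{forced}. Since $\Cc$ has Lebesgue measure zero, $\E\langle X\rangle_\tau\le\sum_j2^{j-1}\theta^2\delta_j^2=4\theta^2$. By \eqref{theta}, $\P^0(\tau<1)\le1/8$.

Fix $J\ge1$. On a product space, with probability $\mathbf P$, let $B'$ have the same increments as $B$, except in the gaps of generation at least $J$, where it has the increments of an independent copy of $B$. Both $B$ and $B'$ are Brownian motions in the joint filtration. Let $X'$ and $\tau'$ be the same functionals of $B'$ as $X$ and $\tau$ are of $B$. Set
$$\bar\tau:=\tau\wedge\tau',\qquad D_t:=X_{t\wedge\bar\tau}-X_{t\wedge\bar\tau}',\qquad m_J:=\E|D_1|.$$
Then $D$ is a continuous square-integrable martingale, and $\mathbf P(\bar\tau=1)\ge3/4$.

As $J\to\infty$, the total length of the resampled gaps tends to $0$, so $B'\to B$ uniformly in probability. Approximating $X_\tau$ in $L^2(\P^0)$ by bounded continuous functionals, we see that $X_{\tau'}'\to X_\tau$ in $L^2$. By optional stopping,
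\begin{equation}\label{mJ}
m_J\le\E|X_\tau-X_{\tau'}'|\longrightarrow0.
\end{equation}
We contradict this by showing that $D$ can spend little time at any scale. Below, $C$ does not depend on $j$, $t$ or $J$. It\^o's formula, applied to the even convex function vanishing at $0$ with second derivative $\mathbf 1_{[-a,a]}$, gives
\begin{equation}\label{occ}
\E\int_0^1\mathbf 1_{\{|D|\le a\}}\,d\langle D\rangle\le2a\,m_J,\qquad a>0.
\end{equation}

Define bands $S_j$ and enlarged bands $S_j'$ by
$$S_j:=\{x:\delta_{j+1}<\kappa|x|\le\delta_j\},\qquad S_j':=\{x:\delta_j/3<\kappa|x|<2\delta_j\},\qquad1\le j<J,$$
$$S_J:=\{x:\kappa|x|\le\delta_J\},\qquad S_J':=\{x:\kappa|x|<2\delta_J\}.$$
For $t\in\Cc\cap[0,1/3]$, let $(s,e_j(t))$ be the first gap of generation $j$ with $s\ge t$. We claim that
\begin{equation}\label{key}
\mathbf P(D_t\in S_j,\ \bar\tau=1)\le C\delta_j^{-2}\,\E\int_t^{e_j(t)}\mathbf 1_{\{|D|\le C\delta_j\}}\,d\langle D\rangle.
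\end{equation}
On the event on the left, either $D$ leaves $S_j'$ during $[t,s]$, or $D_s\in S_j'$ and $\bar\tau>s$.

In the first case, $D$ moves by at least $\delta_j/(3\kappa)$ while remaining in the closure of $S_j'$. Chebyshev's inequality for the stopped martingale bounds the probability of this case by the right side of \eqref{key}.

In the second case, both copies obey \eqref{forced} in the gap, so $|D|\le C\delta_j$ throughout it. Consider the conditional variance, given time $s$, of the increment of $D$ over the gap. If $j<J$, the two copies use the same $R$. By \eqref{phi}, the variance is
$$q|\varphi_j(X_s)-\varphi_j(X_s')|^2\ge4q\theta^2\delta_j^2\sin^2(1/6).$$
If $j=J$, they use independent processes $R$, and the variance is $2q\theta^2\delta_J^2$. So the probability of the second case is also bounded by the right side of \eqref{key}. This proves the claim.

Let $\mathfrak m$ be the restriction to $[0,1/3]$ of the uniform probability on $\Cc$. It has mass $1/2$. The mass between two consecutive gaps of generation $j$ is at most $2^{1-j}$. Hence each time belongs to $[t,e_j(t)]$ for a set of $t$ of $\mathfrak m$-measure at most $2^{1-j}$. Integrating \eqref{key} and using \eqref{occ}, we get
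$$\int\mathbf P(D_t\in S_j,\ \bar\tau=1)\,\mathfrak m(dt)\le C\delta_j^{-2}\,2^{-j}\,\delta_j\,m_J=C(3/4)^jm_J.$$
The bands cover $\{\kappa|x|\le\delta_1\}$, and $\mathbf P(\kappa|D_t|>\delta_1)\le Cm_J$. Summing over $j$,
$$\frac38\le\frac12\mathbf P(\bar\tau=1)\le Cm_J\Big(1+\sum_{j\ge1}(3/4)^j\Big).$$
This contradicts \eqref{mJ}.
\end{proof}

\begin{Remark}
The proof uses dynamic optimality only under the single measure $\P^0$, and only at the left endpoints of the gaps. It uses no measurability of $\pi$ beyond adaptedness under that measure. The obstruction is therefore not one of aggregation, and no set-theoretic axiom removes it. Nor does it come from the size of the admissible class: in case (R), the competitors in Step 3 are bounded after time $s$.
\end{Remark}

\begin{Remark}
Two series govern the construction. The convergence of $\sum_j2^j\delta_j^2$ keeps the liability bounded. The convergence of $\sum_j2^{-j}/\delta_j$ makes discrepancies between the two copies pass from arbitrarily small scales to large ones. With finitely many gaps, \eqref{forced} is an ordinary recursion. The phenomenon thus belongs to continuous time, in agreement with \cite{n16}.
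\end{Remark}

\section{Examples}\label{s7}

\subsection{Utilities on the real line}

For $U$ of type (R) and $d=1$, Proposition \ref{prop} and Theorems \ref{thB} and \ref{thC} show that the following are equivalent:
\begin{itemize}
\item[(i)] $U$ is exponential;
\item[(ii)] the min-max property holds for all capitals and all bounded Lipschitz data;
\item[(iii)] a dynamically optimal strategy exists for all capitals and all bounded Borel data.
\end{itemize}
For instance $U(x)=-e^{-x}-e^{-2x}$ has risk tolerance in $[1/2,1]$, and both (ii) and (iii) fail. Theorem \ref{thA} still gives its value, and strategies which are optimal at all dates up to $\varepsilon$.

\subsection{Power and logarithmic utilities}

These utilities are of type (R$_+$), so Theorems \ref{thB} and \ref{thC} apply to them. For $\xi=0$, the problem is homogeneous in wealth and is solved by a 2BSDE in \cite{mpz}. That restriction cannot be lifted: with a liability, both the min-max property and the martingale optimality principle may fail.

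\end{document}
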